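\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TR}{\operatorname{TRACE}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\En}{\mathcal E}

\title{Recurrence of branching random walk traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a locally finite graph and a transient branching random walk
on it whose trace is, with positive probability, transient for the same
branching random walk. We also prove that on every graph of bounded degree
the trace is almost surely recurrent. This settles a conjecture of
Benjamini, Gurel-Gurevich and Lyons [\textit{Ann. Probab.} \textbf{35}
(2007) 732--738], which was known for Cayley graphs and unimodular random
graphs.

In addition, we show that the conjecture becomes true on all graphs once
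each edge is weighted by its number of crossings, and that its proposed
extension to tree-indexed walks fails even when all degrees are bounded.
\end{abstract}

\section{Introduction}

This paper concerns the subgraph drawn by a branching random walk on a
graph with no symmetry. Let $G$ be an infinite, connected, locally finite
simple graph with a root $o$. A \textit{branching random walk} on $G$
starts with one particle at $o$. Each particle has an independent number of
children, with law $(p_j)_{j\ge0}$ of mean $1<m<\infty$, and each child is
placed at an independent uniform neighbor of the position of its parent.
The \textit{trace} (denoted $\TR$) is the subgraph formed by $o$ and the
edges used in these steps. As in \cite{BP}, a graph is \textit{recurrent}
for the branching random walk if the root is visited infinitely often with
positive probability, and is \textit{transient} otherwise.

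Benjamini, Gurel-Gurevich and Lyons \cite{BGL} proved that the trace of a
simple random walk on any graph is almost surely recurrent for simple
random walk. Benjamini, Gurel-Gurevich and Schramm \cite{BGS} made this
quantitative, and nonreversible chains were treated in \cite{BH}. It is
conjectured in \cite{BGL} that the same holds with branching: \textit{the
trace of a branching random walk on a graph is almost surely recurrent for
the branching random walk with the same offspring law.} Benjamini and
M\"uller \cite{BM} proved this, in a strong form, for transient branching
random walks on Cayley graphs and on unimodular random graphs. Their proof,
like later work on the geometry of the trace \cite{H}, rests on mass
transport. We know of no earlier result on the conjecture without such a
homogeneity assumption.

In full generality, the conjecture is false.

\begin{theorem}\label{example}
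There is $m_0>1$ such that for every offspring law with $p_0=0$ and
$1<m<m_0$ there is a locally finite simple graph $G$ with the following
properties. The branching random walk on $G$ is transient, and with
positive probability its trace is transient for the branching random walk
with the same offspring law.
\end{theorem}

The degrees in this example are unbounded, and they have to be. Say that
the walk \textit{escapes} if there are infinitely many particles but each
vertex is visited by finitely many. A \textit{pipe} of length $k$ in a graph
is a path of $k$ vertices, all of degree two in that graph.

\begin{theorem}\label{bounded}
Let $G$ have bounded degree, and let the offspring law have mean
$1<m<\infty$. Almost surely on the event of escape, $\TR$ contains
arbitrarily long pipes, and is therefore recurrent for every branching
random walk with mean offspring greater than one. In particular, the
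conjecture holds for all graphs of bounded degree.
\end{theorem}

The last sentence follows because escape is the only case at issue. If the
population dies out, the trace is finite, hence recurrent (we count a single
vertex as recurrent). If some vertex is visited infinitely often, then almost
surely all vertices are and $\TR=G$; when this has positive probability, $G$
is recurrent by definition. Note that Theorem \ref{bounded} does not assume
that $G$ is transient.

It is also suggested in \cite{BGL} that a similar statement might hold for
\textit{tree-indexed} walks, in which the genealogy is a fixed rooted tree
$T$. Here bounded degree does not help, as we show in Section \ref{trees}.

\begin{theorem}\label{indexed}
There are a graph $G$ and a tree $T$, both of bounded degree, such that the
trace of the $T$-indexed walk on $G$ is almost surely transient for the
$T$-indexed walk.
\end{theorem}

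Finally, there is a version of the conjecture that is true on every graph.
As in \cite{BGL,BGS}, let $G^N$ be the network on $\TR$ in which the
conductance of an edge is the number of times it is crossed. On a network,
steps are chosen proportionally to the conductances. Write $\rho(H)$ for the
spectral radius of the random walk on a connected graph or network $H$.
Recall from \cite{BP} that
\begin{equation}\label{e.crit}
H\text{ is recurrent if }m\rho(H)>1,\qquad
H\text{ is transient if }m\rho(H)<1 .
\end{equation}

\begin{theorem}\label{weighted}
For every locally finite graph $G$ and every offspring law with
$1<m<\infty$, almost surely on the event of escape,
\[
\rho(G^N)\ge\frac2{m+1}>\frac1m .
\]
Thus $G^N$ is recurrent for the branching random walk with the same
offspring law.
\end{theorem}

Our starting point is \cite{BGS}. There, cutpoints of a path are found at
record times, and a martingale of hitting probabilities bounds the chance
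that the future spoils the cut (see \cite{HH} for a further development).
Theorem \ref{bounded} adapts this idea. The new difficulty is that a cut can
also be spoiled by the side branches born in the past. We control these by
reversing the hitting probabilities, and we choose the records so as to pay
for the reversal. The use of pipes to obtain recurrence follows \cite{BM}.
Both of our examples are layered graphs, as in \cite{BGS}; the first is
barely transient, like the examples of \cite{BGS,JLP}, and the second is the
graph of \cite{BGS} with other layer sizes. Theorem \ref{weighted} uses the
averaging of crossing numbers from \cite{BGL,BGS}, after a change of measure.

We will use the standard formula (see \cite[Chapter 6]{LP})
\begin{equation}\label{e.rho}
1-\rho(H)=\inf_\phi\frac{\En(\phi)}{\|\phi\|^2},
\end{equation}
where $\phi$ ranges over nonzero finitely supported functions, and, with sums
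over the edges of $H$ and their conductances,
\[
\En(\phi)=\sum_{xy}c_{xy}\bigl(\phi(x)-\phi(y)\bigr)^2,\qquad
\|\phi\|^2=\sum_{xy}c_{xy}\bigl(\phi(x)^2+\phi(y)^2\bigr).
\]

\section{Open questions}

The results above leave the following questions.
\begin{itemize}
\item
Which offspring laws admit an example as in Theorem \ref{example}? Is there
a simple graph with this property when every particle has two children?
\item
Suppose that $p_0=0$ and that $G$ has bounded degree and is transient. Does a
second branching random walk, run on the trace, return to $o$ infinitely
often with probability \textit{one}? For Cayley graphs it does \cite{BM}.
\item
For which trees $T$ is the trace recurrent for the $T$-indexed walk on every
graph of bounded degree? The tree in Theorem \ref{indexed} has only one end.
\end{itemize}

\section{Proof of Theorem \ref{example}}

\subsection{Construction}

The graph is a chain of hubs carrying many dead ends. A particle that enters
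a dead end of length $\ell$ spends about $2\ell$ steps there on average, and
breeds all the while, but it adds only about $\log\ell$ edges to the trace.
The trace will therefore delay a second walk much less than $G$ delayed the
first.

Fix $\ell=10^4$. Consider a simple random walk on $\{0,\ldots,\ell\}$ started
at $1$, let $\tau_j$ be the hitting time of $j$, and put
$\kappa=\Ex\,m^{\tau_0+1}$. The time $\tau_0$ has an exponential tail, and
$\Prob(\tau_j<\tau_0)=1/j$. So we can choose $1<m_0\le1+1/(8\ell^2)$ such that
for $1<m<m_0$,
\begin{equation}\label{e.depth}
\kappa\le3/2,\qquad
\Ex[m^{\tau_j};\,\tau_j<\tau_0]\le2/j\quad(1\le j\le\ell).
\end{equation}
Fix an offspring law with such a mean and with $p_0=0$. Since
$\Ex(\tau_0+1)=2\ell$, we have $\kappa\ge1+2\ell(m-1)$. For $0<\alpha<1$ write
\[
r=(1-\alpha)\kappa+\alpha m^2/2,\qquad r^+=\alpha m^2/2,\qquad\eta=1-r .
\]
Then $r$ is decreasing in $\alpha$, and equals $1$ at
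$\alpha_0=(\kappa-1)/(\kappa-m^2/2)\in[\kappa-1,1)$. Choose a rational $\alpha$
slightly larger than $\alpha_0$, so that
\begin{equation}\label{e.alpha}
0<10\eta<r^+<1,\qquad\alpha\ge2\ell(m-1).
\end{equation}

Let $M,a,b$ be positive integers with $b/(a+b)=\alpha$. The graph $G$ has
\textit{hubs} $o=h_1,h_2,\ldots$. To $h_n$ we attach $aM^n$ pendant paths of
length $\ell$, called \textit{tails}. We join $h_n$ to $h_{n+1}$ by $bM^n$
paths of length two with distinct midpoints, called \textit{bridges}.

\subsection{Proof}

\begin{lemma}\label{counts}
For suitable $M,a,b$, the branching random walk on $G$ is transient, and with
positive probability there are finite positive numbers $N_n$ such that for all
$n\ge1$:
\begin{enumerate}
\item[\textup{(i)}] $N_{n+1}\ge4N_n$;
\item[\textup{(ii)}] at most $25N_n$ edges of $\TR$ are incident with $h_n$ or
lie in its tails;
\item[\textup{(iii)}] $\TR$ contains at least $\alpha N_n/4$ entire bridges
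between $h_n$ and $h_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start the walk with $k$ particles at $h_1$. A \textit{departure} from $h_n$ is a
particle whose parent is at $h_n$; let $N_n$ be the number of these. The
\textit{excursion} of a departure consists of that particle and its
descendants, each line being followed until it reaches a hub. The children of
the particles that reach a hub are new departures. We say that the excursion
\textit{produces} them, and we include their number, but not their steps, in the
excursion. Excursions are almost surely finite, since $\kappa<\infty$.

An excursion into a tail produces on average $\kappa$ departures from its own
hub. An excursion into a bridge produces on average $m^2/2\le r$ departures from
each end. An excursion from $h_n$ enters a bridge to $h_{n-1}$ with probability
at most $1/M$. Given that it does not, it enters a bridge to $h_{n+1}$ with
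probability $\alpha$. Hence the mean numbers $r_n^-,r_n,r_n^+$ of departures that
it produces from $h_{n-1},h_n,h_{n+1}$ satisfy
\[
r_n^-\le1/M,\qquad(1-1/M)r\le r_n\le r,\qquad(1-1/M)r^+\le r_n^+\le r^+ .
\]
Let $\theta=\eta/(4r^+)$. Fix $M>\theta^{-2}$ so large that for all $n$,
\[
r_n>1-2\eta,\qquad r_n^+>8\eta,\qquad
\theta^{-1}r_n^-+r_n+\theta r_n^+\le1-\eta/2 .
\]
Summing the last inequality over successive generations of departures gives
\begin{equation}\label{e.total}
\Ex\sum_n\theta^nN_n\le2km/\eta .
\end{equation}
Every visit to a hub yields a departure, so the walk is transient.

We now build the walk from stacks. Place at each hub an infinite i.i.d.\ sequence
of excursions, independently for different hubs. Serve the departures in the
order in which they are produced, giving each the first unused excursion at its
hub. Exactly the first $N_n$ excursions at $h_n$ are used.

Put $j_n=\eta4^{n-1}k$. Call the stack at $h_n$ \textit{regular} if, for every
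$j\ge j_n$, its first $j$ excursions satisfy the following:
\begin{enumerate}
\item[(a)] they produce at least $(1-2\eta)j$ departures from $h_n$;
\item[(b)] they produce at least $8\eta j$ departures from $h_{n+1}$;
\item[(c)] at least $\alpha j/4$ of them reach $h_{n+1}$;
\item[(d)] the depths that they reach in tails sum to at most $(3+2\log\ell)j$.
\end{enumerate}
An excursion reaches $h_{n+1}$ with probability at least
$(1-1/M)\alpha/2>\alpha/4$. Thus (a)--(c) fail only through lower large deviations
of sums of nonnegative i.i.d.\ variables. The depth of an excursion is at most
$\ell$, and by (\ref{e.depth}) its mean is at most
$\sum_{i\le\ell}2/i\le2+2\log\ell$. By Chernoff's bound, the stack is irregular
with probability at most $Ce^{-cj_n}$. The constants do not depend on $n$ or $k$,
and depend on $a,b$ only through $\alpha$, because the laws of the four quantities
are the same for all $n\ge2$ and are unchanged by scaling $(a,b)$.

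Choose $i\ge2$ with $p_i>0$, and let $k$ be an even power of $i$ so large that all
stacks are regular with probability at least $3/4$. By (\ref{e.total}), with
probability at least $3/4$ we have $N_n\le K_n:=8km\eta^{-1}\theta^{-n}$ for all
$n$. The probability that, for some $n$, two of the first $\lfloor K_n\rfloor$
excursions at $h_n$ begin with the same edge is at most $\sum_nK_n^2/(bM^n)$. Since
$M>\theta^{-2}$, we can fix $a,b$ so large that this is at most $1/4$.

So with probability at least $1/4$, all stacks are regular, all $N_n$ are finite,
and the departures from each hub use distinct edges. Assume this. We have
$N_1\ge k$. If $N_n\ge4^{n-1}k$, then $N_n\ge j_n$, and (b) gives
$N_{n+1}\ge8\eta N_n\ge j_{n+1}$. Now (a) applies at $h_{n+1}$, so
\[
N_{n+1}\ge(1-2\eta)N_{n+1}+8\eta N_n ,
\]
that is, $N_{n+1}\ge4N_n$. This proves (i) by induction, and (c) gives (iii). The
edges at $h_n$ are crossed $N_n$ times outwards and at most $N_n$ times inwards. By
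(d), the number of edges in (ii) is therefore at most $(5+2\log\ell)N_n\le24N_n$.

It remains to start from one particle. With positive probability, for the first
$\log_ik$ generations every particle has $i$ children and all steps use one fixed
edge at $h_1$. This leaves $k$ particles at $h_1$ and adds only one edge to the
trace, which (ii) allows.
\end{proof}

Suppose that (i)--(iii) hold, and let $\phi$ be a finitely supported function on
$\TR$. Write $\Delta_n=\phi(h_n)-\phi(h_{n+1})$. By (i),
\[
\sqrt{N_n}\,|\phi(h_n)|\le\sqrt{N_n}\,|\Delta_n|
+\tfrac12\sqrt{N_{n+1}}\,|\phi(h_{n+1})| .
\]
Take $\ell^2$ norms in $n$. An entire bridge contributes at least $\Delta_n^2/2$ to
$\En(\phi)$, so by (iii),
\begin{equation}\label{e.hardy}
\sum_nN_n\phi(h_n)^2\le4\sum_nN_n\Delta_n^2\le\frac{32}\alpha\,\En(\phi).
\end{equation}
The edges of $\TR$ split into paths of length at most $\ell$ that start at hubs,
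namely the visited parts of tails and the halves of bridges. If $x$ lies on such a
path $\pi$ starting at $h_n$, then $\phi(x)^2\le2\phi(h_n)^2+2\ell\,\En_\pi(\phi)$,
where $\En_\pi$ is the energy on $\pi$. Sum over both endpoints of all edges, and
use (ii), (\ref{e.hardy}), (\ref{e.alpha}) and the choice of $m_0$:
\[
\|\phi\|^2\le100\sum_nN_n\phi(h_n)^2+4\ell^2\En(\phi)
\le\Bigl(\frac{3200}\alpha+4\ell^2\Bigr)\En(\phi)\le\frac{\En(\phi)}{m-1}.
\]
By (\ref{e.rho}), $\rho(\TR)\le2-m<1/m$, and Theorem \ref{example} follows from
(\ref{e.crit}).

\section{Other indexing trees}\label{trees}

For Theorem \ref{indexed} we arrange that a transient walk covers almost the whole
graph. For $2^k\le j<2^{k+1}$, let the layer $G_j$ have $8^k$ vertices. Thus
$G_1=\{o\}$. For $j\ge2$ we take $G_j$ from a family of $3$-regular expanders; we use
only that its diameter is at most $C\log j$. Join each vertex of $G_{j+1}$ to one
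vertex of $G_j$, so that each vertex of $G_j$ receives $|G_{j+1}|/|G_j|$ of these
edges. The resulting graph $G$ has degrees at most $12$.

Let $T$ be a ray $u_0,u_1,\ldots$ with a complete $24$-ary tree of depth
$\lceil C'\log(n+2)\rceil$ rooted at each $u_n$, where $C'$ is a large constant. We
call this finite tree the $n$th \textit{bush}. The positions $X_n$ of the $u_n$ form a
simple random walk, and $X_n$ lies in a layer $J_n\le n+1$.

We first show that the trace misses only finitely many edges. Condition on the ray, and
let $e$ be an edge that meets the layer $J_n$. The $n$th bush has at least $n$ particles
at depth $\lceil\log(n+2)\rceil$. From the position of each of them there is a path of
length $O(\log(n+2))$ whose last edge is $e$; if $C'$ is large, it fits in the remaining
depth. The descendants that follow this path dominate a Galton--Watson process with
offspring law $\operatorname{Bin}(24,1/12)$, which survives with some probability $c>0$.
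So the bush misses $e$ with probability at most $(1-c)^n$. There are $O((n+1)^3)$ choices
of $e$. By Borel--Cantelli, for all large $n$ the $n$th bush crosses every edge that meets
the layer $J_n$. The ray visits all layers, and the claim follows.

Next, a simple random walk on $G$ from any vertex satisfies
\begin{equation}\label{e.speed}
J_n/\log n\to\infty\qquad\text{almost surely}.
\end{equation}
Indeed, $J_n$ is a lazy birth and death chain with conductance of order $j^3$ between $j$
and $j+1$. It is transient, and from $4^k$ it returns to $2^k$ with probability
$O(4^{-k})$. By reversibility and bounded degree, the expected number of visits to a vertex
is bounded uniformly in that vertex. Hence the expected time to reach layer $4^k$ is
$O(4^{4k})$. By Borel--Cantelli, for all large $k$ we have $J_n>2^k$ whenever $n\ge4^{5k}$.
This gives (\ref{e.speed}).

Now let $H$ be a connected subgraph of $G$ that misses finitely many edges. Simple random
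walk on $H$ is transient, since $H$ contains all of $G$ beyond some layer. It therefore
eventually avoids the endpoints of the missing edges. On trajectories that avoid them, the
laws of the walks on $H$ and on $G$ agree, so (\ref{e.speed}) holds on $H$ too. The bushes
are finite and have logarithmic depth, so the $T$-indexed walk on $H$ visits each vertex
finitely often. Taking $H=\TR$ proves Theorem \ref{indexed}.

\section{Proof of Theorem \ref{bounded}}

Write $S_u$ for the position of a particle $u$, $P$ for the transition matrix of simple
random walk, and $f(t)=\sum_jp_jt^j$. A subscript on $\Prob$ or $\Ex$ indicates the starting
vertex. A \textit{history} is a specification, of positive probability, of the particles and
their positions up to some generation.

\subsection{Hitting probabilities}

We begin with a weighted form of the standard many-to-one formula. It holds on every graph,
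and is used again in Section \ref{radius}. Given a function $w$ from the vertices to $[0,1]$,
put
\[
W=\prod_uw(S_u),\qquad q(x)=\Ex_xW,\qquad\mu(x)=w(x)f'(Pq(x)),\qquad
Q(x,y)=\mu(x)P(x,y).
\]

\begin{lemma}\label{many}
Let $N_\omega$ be the number of particles of generation $n$ whose ancestral line follows the
path $\omega=(x_0,\ldots,x_n)$. Then
\[
\Ex_{x_0}[WN_\omega]=Q(x_0,x_1)\cdots Q(x_{n-1},x_n)\,q(x_n).
\]
Moreover, $Qq\le mq$.
\end{lemma}

\begin{proof}
The case $n=0$ is the definition of $q$. For $n\ge1$ let $\omega'=(x_1,\ldots,x_n)$.
Conditioning on the number of children of the first particle gives
\[
\Ex_{x_0}[WN_\omega]=w(x_0)\sum_{j\ge1}jp_j\,(Pq(x_0))^{j-1}P(x_0,x_1)\,
\Ex_{x_1}[WN_{\omega'}],
\]
and the formula follows by induction. In the same way $q=wf(Pq)$. Finally, $tf'(t)\le mf(t)$
on $[0,1]$ by Chebyshev's correlation inequality, because $j$ is increasing and $t^j$ is
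nonincreasing in $j$.
\end{proof}

For the rest of this section the degrees are at most $d$, and $w$ is $0$ at $o$ and $1$
elsewhere. Then $v(x):=1-q(x)>0$ is the probability that the branching random walk from $x$
visits $o$. We have $v(o)=1$ and $Qv(o)=0$. For $x\ne o$, strict convexity of $f$ gives
\[
v(x)=1-f(1-Pv(x))>f'(1-Pv(x))\,Pv(x)=Qv(x).
\]
Let $\Gamma=\sum_{n\ge0}Q^n$. Since $\Gamma(v-Qv)\le v$ and $v-Qv>0$, all entries of $\Gamma$
are finite, whether or not $G$ is transient. The function
\[
F(x,y)=\Gamma(x,y)/\Gamma(y,y)
\]
is the total $Q$-weight of the paths from $x$ stopped on first reaching $y$. It satisfies
$F(y,y)=1$ and $QF(\cdot,y)\le F(\cdot,y)$. By Lemma \ref{many},
\begin{equation}\label{e.hit}
\Prob_x(y\text{ is visited and }o\text{ is not})\le F(x,y).
\end{equation}

Fix an integer $L\ge2$ and a number $\beta>1$ with $\beta^2<m$. Let $B(y)$ be the ball of
radius $L$ around $y$, and let $s>0$ be the survival probability. For neighbors $x,x'$ we have
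$v(x)\ge(1-p_0)v(x')/d$, and $f'(t)\to m$ as $t\uparrow1$. Hence there is
$0<\delta_0\le s/4$ such that, with $U=\{y:v(y)\le\delta_0\}$,
\[
\mu(x)\ge\beta^2\qquad\text{whenever }y\in U\text{ and }x\in B(y).
\]
We record three consequences. First,
\begin{equation}\label{e.super}
Pv\le v\quad\text{and}\quad PF(\cdot,y)\le\beta^{-2}F(\cdot,y)\qquad
\text{on }U,\text{ for every }y .
\end{equation}
Second, reversing paths shows that
\begin{equation}\label{e.rev}
\Gamma(x,y)=\frac{\mu(x)\deg y}{\mu(y)\deg x}\,\Gamma(y,x)\le dm\,\Gamma(y,x)
\qquad(x,y\in U).
\end{equation}
Third, let $y\in U$ and let $y'$ be at distance $j\le L$ from $y$. A geodesic between them has
$Q$-weight at least $d^{-j}$ in both directions. Therefore
\begin{equation}\label{e.harnack}
\Gamma(x,y')\le d^{j}\Gamma(x,y),\qquad\Gamma(y,y)\le d^{2j}\Gamma(y',y'),
\end{equation}
and so $F(x,y')\le d^{3L}F(x,y)$. Put $C_L=d^{4L+1}$. For $y\in U$ and all $x$ we obtain from
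(\ref{e.hit})
\begin{equation}\label{e.ball}
\Prob_x(B(y)\text{ is visited and }o\text{ is not})\le C_LF(x,y).
\end{equation}
Taking $y'=x$ also shows that $F(x,y)<1/C_L$ implies $x\notin B(y)$.

\subsection{Interlude: Record times of a simple random walk}

Let $X_0,X_1,\ldots$ be a simple random walk. By (\ref{e.super}), $F(X_n,X_k)$ is typically
exponentially small in $n-k$. We need the same for $F(X_k,X_n)$. The two differ by a ratio of
diagonal values of $\Gamma$, which need not be bounded. At suitable record times this ratio is
harmless.

\begin{lemma}\label{records}
Let $c_0=\log\beta/(4\log(\beta d^2))$. For every $\varepsilon>0$ there is an integer $R$ with
the following property. Let $X_0$ be a vertex with $v(X_0)\le\delta_0/2$, and let
$a_1,\ldots,a_h$ be any vertices. Then there is a deterministic $t$ such that, with probability
at least $c_0$, we have $X_0,\ldots,X_t\in U$ and there are $y,z\in U$ within distance $2R$ of
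$X_t$ with
\begin{equation}\label{e.good}
\sum_{i=1}^hF(a_i,y)+\sum_{k=0}^tF(X_k,y)+F(z,y)\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the event that the walk never leaves $U$. By (\ref{e.super}) and optional
stopping, $\Prob(\mathcal S)\ge1/2$. Also by (\ref{e.super}),
\begin{equation}\label{e.forward}
\Ex[F(X_n,X_k);\,\mathcal S]\le\beta^{-2(n-k)}\qquad(k\le n).
\end{equation}
Let $\gamma_n=\Gamma(X_n,X_n)\ge1$, and call $n$ a \textit{record} if
$\beta^n\gamma_n\ge\beta^k\gamma_k$ for all $k\le n$. We count records as in Pliss's lemma. On
$\mathcal S$ we have $\gamma_{n+1}\le d^2\gamma_n$ by (\ref{e.harnack}). So the running maximum
of $\beta^n\gamma_n$, which grows only at records, grows by a factor of at most $\beta d^2$ at
each. It starts at $\gamma_0$ and is at least $\beta^n$ at time $n$. Hence, on $\mathcal S$,
there are at least $4c_0n-O(1)$ records up to time $n$, with a deterministic error term. Writing
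$\mathcal R_n=\mathcal S\cap\{n\text{ is a record}\}$, we conclude that
\begin{equation}\label{e.often}
\Prob(\mathcal R_n)\ge3c_0/2\qquad\text{for infinitely many }n .
\end{equation}

On $\mathcal R_n$, (\ref{e.rev}) gives for $k\le n$
\[
F(X_k,X_n)\le dm\,\frac{\gamma_k}{\gamma_n}F(X_n,X_k)\le dm\,\beta^{n-k}F(X_n,X_k).
\]
With (\ref{e.forward}) this yields
\begin{equation}\label{e.backward}
\Ex[F(X_k,X_n);\,\mathcal R_n]\le dm\,\beta^{-(n-k)} .
\end{equation}
Now consider $a_i$. If $Q^j(X_0,a_i)>0$ for some $j$, then
$F(a_i,X_n)\le F(X_0,X_n)/Q^j(X_0,a_i)$. Otherwise $F(a_i,X_n)=0$ on $\mathcal S$, since a path of
positive weight from $a_i$ to $X_n$ could be reversed and appended to $X_0,\ldots,X_n$.

Take $t=n-R$, $y=X_n$ and $z=X_{n+R}$. By (\ref{e.forward}) and (\ref{e.backward}), the
expectation on $\mathcal R_n$ of the left side of (\ref{e.good}) is at most
\[
C\beta^{-n}+\frac{dm\,\beta^{-R}}{1-\beta^{-1}}+\beta^{-2R},
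\]
where only $C$ depends on $X_0,a_1,\ldots,a_h$. Choose $R$ so that the last two terms sum to at
most $\varepsilon c_0/4$. Then choose $n\ge R$ satisfying (\ref{e.often}) so that the first term is
at most $\varepsilon c_0/4$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof, continued}

We apply Lemma \ref{records} to one line of descent.

\begin{lemma}\label{pipe}
There is $\delta>0$ with the following property. Consider a history up to generation $n$ in which
generation $n$ is not empty. Suppose that, given this history, the probability that a particle of
generation at least $n$ visits $o$ is at most $\delta$. Then, given this history, $\TR$ contains a
pipe of length $\lfloor L/2\rfloor$ with probability at least $\delta$.
\end{lemma}

\begin{proof}
Let $\varepsilon=s/(4mC_L)$, let $R$ be as in Lemma \ref{records}, and assume
$\delta\le\min(\delta_0/2,\,sc_0/4)$. Let $a_1,\ldots,a_h$ list the positions of all particles of
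the history, with multiplicity. Pick a particle $u_0$ of generation $n$; then $v(S_{u_0})\le\delta$.

Condition also on $u_0$ having infinitely many descendants, which has probability $s$. Let $u_{k+1}$
be the first child of $u_k$ with infinitely many descendants. The family tree of $u_k$ is a
Galton--Watson tree conditioned to be infinite, independent of the rest of the genealogy. The positions
$X_k=S_{u_k}$ form a simple random walk independent of the genealogy. Take $t$ from Lemma \ref{records},
and let $\mathcal A$ be the event described there. It depends only on $X_0,\ldots,X_t$, and on
$\mathcal A$ we choose $y$ and $z$ as functions of these vertices.

We first keep $B(y)$ free of all particles other than the strict descendants of $u_t$. On $\mathcal A$,
the vertices $a_i$ and $X_0,\ldots,X_t$ lie outside $B(y)$, because $\varepsilon<1/C_L$. Each remaining
particle belongs to a \textit{side family}, founded either by a particle of generation $n$ other than
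$u_0$, or by a child of $u_k$ other than $u_{k+1}$ for some $k<t$. Call a side family \textit{bad} if it
visits $B(y)$ and not $o$.

Condition on $X_0,\ldots,X_t$ such that $\mathcal A$ holds. To bound the expected number of bad families
founded by children of $u_k$, we sum over all its children, and remove the conditioning on its family tree
at the cost of a factor $1/s$. By (\ref{e.ball}) and (\ref{e.super}), the result is at most
\[
\frac ms\sum_xP(X_k,x)\,C_LF(x,y)\le\frac ms\,C_LF(X_k,y).
\]
The families founded in generation $n$ contribute at most $C_L\sum_iF(a_i,y)$. By (\ref{e.good}), the total
is at most $mC_L\varepsilon/s=1/4$. On the other hand, without the conditioning on $X_0,\ldots,X_t$, the
probability that some side family visits $o$ is at most $\delta/s\le c_0/4$. So with probability at least
$3c_0/4-c_0/4=c_0/2$, the event $\mathcal A$ holds and no side family visits $B(y)$.

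On this event we prescribe the behavior of the descendants of $u_t$. Let $\pi$ be a geodesic from $X_t$ to
$y$, and let $Y$ be the union of $\pi$ and a shortest path from $z$ to $\pi$. Then $Y$ is a tree with at most
one vertex of degree greater than two. There is a walk in $Y$ from $X_t$ to $z$, of length at most $6R$, that
uses all its edges. Fix $j\ge1$ with $p_j>0$. We require the following:
\begin{itemize}
\item
for the duration of this walk, $u_t$ and each of its descendants has $j$ children, all of which step to the
next vertex of the walk;
\item
each of the at most $j^{6R}$ resulting particles at $z$ founds a family that survives and avoids $B(y)$.
\end{itemize}
By (\ref{e.ball}), a branching random walk from $z$ survives and avoids $B(y)$ with probability at least
$s-v(z)-C_L\varepsilon\ge s/2$. The two requirements therefore hold with probability at least some $c_1>0$
that depends only on $R$, $d$ and the offspring law. They imply survival, so conditioning on survival does not
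lower their probability.

If all this happens, every edge of $\TR$ that meets $B(y)$ belongs to $Y$, and $Y\subseteq\TR$. Since
$X_t\notin B(y)$, the vertices of $\pi$ at distances $1,\ldots,L$ from $y$ are interior vertices of $\pi$. All
but at most one of them have degree two in $\TR$, so they contain a pipe of length $\lfloor L/2\rfloor$. The
lemma follows if we also take $\delta\le sc_0c_1/2$.
\end{proof}

Suppose that with positive probability the walk escapes and $\TR$ has no pipe of length $\lfloor L/2\rfloor$.
Then for some $n_0$ the event $\mathcal B$, that this happens and $o$ is not visited from generation $n_0$ on,
has positive probability. By L\'evy's zero-one law there is a history, up to some generation $n\ge n_0$, given
which $\mathcal B$ has probability greater than $1-\delta$. This contradicts Lemma \ref{pipe}.

Since $L$ was arbitrary, $\TR$ almost surely has arbitrarily long pipes on the event of escape. The indicator of
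a pipe of length $k$ has $\En(\phi)/\|\phi\|^2\le1/k$. So $\rho(\TR)=1$ by (\ref{e.rho}), and Theorem
\ref{bounded} follows from (\ref{e.crit}).

\section{Bounding the spectral radius of the weighted trace}\label{radius}

For a fixed test function, both terms of the quotient in (\ref{e.rho}) are linear in the crossing numbers, so we
would like to replace these by their expectations. However, the expectations may be infinite, or may come from
rare events. We first choose a weight $w$ that removes both problems.

Fix $0<\lambda<2/(m+1)$, and let $\mathcal B$ be the event that the walk escapes and $\rho(G^N)\le\lambda$. Suppose
that $\mathcal B$ has positive probability, and let $0<\delta<1$. By L\'evy's zero-one law there is a history, up to
some generation $n$, given which
\[
\Prob(\mathcal B^c)<\delta\,\Prob(\mathcal B).
\]
In the rest of this section $\Prob$ and $\Ex$ are conditioned on this history, and $h$ is the number of particles in
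it. Let $N(x)$ be the number of particles of generation at least $n$ at $x$, and let $W_w=\prod_xw(x)^{N(x)}$. We use
the conventions $0^0=1$ and $0\cdot\infty=0$.

\begin{lemma}\label{weight}
There is $w$ with values in $[0,1)$ such that $W=W_w$ satisfies $\Ex[W;\,\mathcal B]>0$ and, for every vertex $x$,
\[
\Ex[WN(x);\,\mathcal B^c]\le\delta\,\Ex[WN(x)]<\infty .
\]
\end{lemma}

\begin{proof}
Let $\Phi(w)=\delta\,\Ex[W_w;\,\mathcal B]-\Ex[W_w;\,\mathcal B^c]$. All the $N(x)$ are finite on $\mathcal B$, so we
can choose numbers $w_0(x)<1$ that make $\sum_x\Ex[1-w_0(x)^{N(x)};\,\mathcal B]$ as small as we like. In particular,
we can arrange that $\Phi(w_0)>0$.

Let $x_1,x_2,\ldots$ list every vertex infinitely often. Obtain $w_i$ from $w_{i-1}$ by multiplying its value at $x_i$
by a number $t\in[0,1]$ that maximizes $\Phi$; such a $t$ exists by continuity. The $w_i$ decrease to a limit $w$, and
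$W_{w_i}$ decreases to $W=W_w$. Hence $\Phi(w)\ge\Phi(w_0)>0$, which gives $\Ex[W;\,\mathcal B]>0$.

Fix $x$ and $t\in[0,1)$. Passing to the limit along the steps with $x_i=x$, we see that multiplying $w(x)$ by $t$ does
not increase $\Phi$. That is,
\[
\Ex[W(1-t^{N(x)});\,\mathcal B^c]\le\delta\,\Ex[W(1-t^{N(x)});\,\mathcal B].
\]
Divide by $1-t$ and let $t\uparrow1$, using monotone convergence. Finally, $WN(x)$ is bounded because $w(x)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Take $q$ and $Q$ as in Lemma \ref{many} for this $w$. On the set $\{q>0\}$ define $K(x,y)=Q(x,y)q(y)/q(x)$. Since
$Qq\le mq$, the row sums of $K$ are at most $m$, and paths that meet $\{q=0\}$ contribute nothing in Lemma \ref{many}.
Note that $\Ex W>0$ is the product of $q$ over the positions of the particles of generation $n$. Let $\nu(x)$ be $\Ex W$
times the number of these particles at $x$. Applying Lemma \ref{many} to each of their families gives
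\[
g(y):=\Ex[WN(y)]=\sum_{k\ge0}\nu K^k(y).
\]
Likewise, the expectation of $W$ times the number of steps from $x$ to $y$ made after the history is $g(x)K(x,y)$. There
are infinitely many particles on $\mathcal B$, so $\sum_yg(y)=\infty$ by Lemma \ref{weight}.

Let $A$ be a finite subset of $\{g>0\}$. Define $g_A$ by the same series as $g$, keeping only the paths contained in $A$.
Our test function is $\phi=g_A/g$ on $A$, and $\phi=0$ elsewhere. It takes values in $[0,1]$ and increases to $1$ on
$\{g>0\}$ as $A$ exhausts this set. Therefore
\[
\sigma:=\sum_yg(y)\phi(y)^2\longrightarrow\infty .
\]
For $y\in A$ we have $g_A(y)=\nu(y)+\sum_xg_A(x)K(x,y)$. Multiplying by $\phi(y)$ and summing gives
\begin{equation}\label{e.cross}
\sum_{x,y}g(x)K(x,y)\phi(x)\phi(y)=\sigma-\sum_y\nu(y)\phi(y)\ge\sigma-h .
\end{equation}

Let $u^-$ be the parent of $u$. With sums over the particles of generation greater than $n$, put
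\[
Z=\sum_u\phi(S_{u^-})\phi(S_u),\qquad Z_+=\sum_u\phi(S_u)^2,\qquad
Z_-=\sum_u\phi(S_{u^-})^2 .
\]
By (\ref{e.cross}), the bound on the row sums of $K$, and Lemma \ref{weight},
\[
\Ex[WZ]\ge\sigma-h,\qquad\Ex[WZ_+]\le\sigma,\qquad\Ex[WZ_-]\le m\sigma,\qquad
\Ex[WZ_+;\,\mathcal B^c]\le\delta\sigma .
\]
On $\mathcal B$ we apply (\ref{e.rho}) to $G^N$. The steps in the history contribute at most $2h$ to $\|\phi\|^2$, so
\[
2Z\le\|\phi\|^2-\En(\phi)\le\lambda\|\phi\|^2\le\lambda(Z_++Z_-+2h).
\]
On $\mathcal B^c$ we use the Cauchy--Schwarz inequality, which gives
$\Ex[WZ;\,\mathcal B^c]\le\sigma\sqrt{\delta m}$. Together,
\[
2(\sigma-h)\le\lambda(m+1)\sigma+2h+2\sigma\sqrt{\delta m}.
\]
Divide by $\sigma$ and let $A$ exhaust $\{g>0\}$. We get $2\le\lambda(m+1)+2\sqrt{\delta m}$, which is false for small
$\delta$. So $\mathcal B$ has probability zero for every $\lambda<2/(m+1)$.
\end{proof}

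In particular, for the graph of Theorem \ref{example} the network $G^N$ is almost surely recurrent, although $\TR$ need
not be. For simple random walk, recurrence passes from $G^N$ to the unweighted trace by Rayleigh monotonicity. It is this
step of \cite{BGL} that fails in the presence of branching.

\begin{thebibliography}{99}

\bibitem{BGL}
I. Benjamini, O. Gurel-Gurevich and R. Lyons (2007).
Recurrence of random walk traces.
\textit{Ann. Probab.} \textbf{35} 732--738.

\bibitem{BGS}
I. Benjamini, O. Gurel-Gurevich and O. Schramm (2011).
Cutpoints and resistance of random walk paths.
\textit{Ann. Probab.} \textbf{39} 1122--1136.

\bibitem{BH}
I. Benjamini and J. Hermon (2020).
Recurrence of Markov chain traces.
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} 734--759.

\bibitem{BM}
I. Benjamini and S. M\"uller (2012).
On the trace of branching random walks.
\textit{Groups Geom. Dyn.} \textbf{6} 231--247.

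\bibitem{BP}
I. Benjamini and Y. Peres (1994).
Markov chains indexed by trees.
\textit{Ann. Probab.} \textbf{22} 219--243.

\bibitem{HH}
N. Halberstam and T. Hutchcroft (2022).
Most transient random walks have infinitely many cut times.
arXiv:2203.01540.

\bibitem{H}
T. Hutchcroft (2020).
Non-intersection of transient branching random walks.
\textit{Probab. Theory Related Fields} \textbf{178} 1--23.

\bibitem{JLP}
N. James, R. Lyons and Y. Peres (2007).
A transient Markov chain with finitely many cutpoints.
arXiv:0706.2013.

\bibitem{LP}
R. Lyons and Y. Peres (2016).
\textit{Probability on Trees and Networks}.
Cambridge Univ. Press.

\end{thebibliography}

\end{document}
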